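# Gray codes for necklaces and the number of k-abelian singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the necklaces of length n over m ≥ 2 letters can be listed by changing one letter at a time, except when m = 2 and n ≥ 4 is even. This answers a question in Savage's 1997 survey. In the exceptional case we determine the longest path exactly. We also prove the Degni–Drisko conjecture, construct optimal single-track Gray codes of every odd prime length, and prove the conjectured growth rate of k-abelian singletons whenever m ≥ 3 or k is even.

## 1. Introduction

A *necklace* is a rotation class of words. The graph G_m(n) has as vertices the

$$N_m(n)=\frac1n\sum_{d\mid n}\varphi(d)\,m^{n/d}$$

necklaces of length n over m letters. Two necklaces are adjacent if they have representatives differing in one position. A *Gray code for necklaces* is a Hamilton path in G_m(n). A word is *periodic* if it is a proper power, and *primitive* otherwise.

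### Previous results

Savage [11] asked whether G_2(n) has a Hamilton path for every odd n. This is Problem P17 in Mütze's survey [9]. Listings with up to two changes per step are known [14], and for odd n the two middle levels have a Hamilton cycle [7].

Karhumäki, Puzynina, Rao and Whiteland [6] confirmed Savage's question for odd n ≤ 15. For even n they showed that a path in G_2(n) has at most

$$B(n)=1+\frac1n\sum_{d\mid n,\ d\text{ odd}}\varphi(d)\,2^{n/d}$$

vertices. This is one more than twice the number of necklaces of odd weight. They conjectured that the bound is attained and checked this for n ≤ 8.

Degni and Drisko [1] conjectured that the reflected Gray order on binary necklaces changes one bit per step, except after proper powers of words of odd weight. They checked this for n ≤ 37. Dzoba [3] recently checked the primes up to 47. He also showed that the conjecture would give optimal single-track Gray codes for every odd prime, a problem open since [5].

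A *single-track Gray code* is a cyclic list of distinct binary words in which consecutive words differ in one bit and all columns are cyclic shifts of one another. For odd prime length n it has at most 2ⁿ − 2 words [5]. Optimal codes are known when the length is a power of two [4, 12] or twice an odd prime [13].

Two words are *k-abelian equivalent* if each word of length at most k occurs equally often in both. Let S_{m,k}(L) count the m-ary words of length L that are alone in their class. The main theorem of [6] is S_{m,k}(L) = O(L^{N_m(k−1)−1}), and its main conjecture is that this order is exact.

### New results

**Theorem A.** G_m(n) has a Hamilton path whenever m ≥ 3 or n is odd. For even n, a longest path in G_2(n) has exactly B(n) vertices.

**Theorem B** (the Degni–Drisko conjecture). Represent each binary necklace of length n by its least rotation in the reflected Gray order, and sort these words in that order. Each word differs from the next in exactly one bit, unless it is wᵉ with w primitive of odd weight and e ≥ 2. In that case it differs from the next in exactly e bits.

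**Theorem C.** For every odd n ≥ 3 there is a single-track Gray code consisting of all primitive binary words of length n. For prime n it has the optimal size 2ⁿ − 2.

**Theorem D.** Let k, m ≥ 2. If m ≥ 3 or k is even, then S_{m,k}(L) = Θ(L^{N_m(k−1)−1}). If k is odd, then S_{2,k}(L) = Ω(L^{B(k−1)−1}).

We do not settle the singleton conjecture for m = 2 and odd k. In that case the upper and lower exponents have order 2ᵏ/k and differ by O(2^{k/2}/k).

The reflected Gray order is the order used in the kneading theory of unimodal maps [8]. The substitution h below is the ∗-product of [2], and Lemma 1 is a version of standard facts about it. The main new ingredient is Theorem 3.

## 2. The Gray order

Words are binary until Section 6, and n ≥ 2 throughout, since n = 1 is trivial. A word is *even* or *odd* according to its number of 1s. Write ŵ for w with its last bit flipped, and σ for the shift on infinite words.

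For distinct words x, y of the same finite or infinite length, put x < y if the prefix of x ending at their first difference is even. This is the lexicographic order on the sequences of prefix parities, that is, the reflected Gray order. We use three facts freely:

- Prepending an even word preserves the order, and prepending an odd word reverses it.
- A word lying between two others shares their common prefix.
- If w is even, then ŵ is the next word of that length.

A word is *maximal* if it is at least as large as each of its rotations. Let 𝓛_n be the increasing list of maximal words of length n. It contains one word from each necklace, begins with 0ⁿ, 1ⁿ, and ends with 10ⁿ⁻¹. A nonconstant maximal word begins with a 1 followed by a longest run of zeros.

A *d-factor* of a word is a factor of length d read cyclically. The d-factors of a maximal word are at most its prefix of length d. We also use the following observation.

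> **(G)** If x < y are consecutive in 𝓛_n and z > x is any word of length n, then the largest rotation of z is at least y.

Call (u, v) *twins* if u is even, v = û, and both are prefixes of maximal words. For twins we always use this notation:

- d = |u|, and p is the common prefix of u and v, of length d − 1;
- K = u^∞;
- h is the substitution 0 ↦ u, 1 ↦ v, which preserves parity and order.

We call u and v *blocks*.

**Lemma 1.** Let (u, v) be twins.

(a) A nonempty proper suffix w of a block is at most the prefix of p of the same length. If they are equal, then w is odd.

(b) If Z is an infinite concatenation of blocks, then Z ≥ K, and σⁱZ ≤ K whenever d ∤ i.

(c) If vτ is maximal and is not a concatenation of blocks, then τ is at most the prefix of K of length |τ|.

(d) If n = ed, then h(𝓛_e) is an interval of 𝓛_n. Its first two words are uᵉ and vᵉ, and its last word is vuᵉ⁻¹.

*Proof.* (a) Both w and ŵ are suffixes of blocks, so both are at most the stated prefix. If w were even and equal to it, ŵ would exceed it.

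(b) We have Z ≥ K because u is even and u < v. Suppose σⁱZ > K, where we may assume 0 < i < d. Choose Z and i so that the first difference between σⁱZ and K is as early as possible.

Write σⁱZ = wZ₁ with |w| = d − i. By (a), w is an odd prefix of K, so K ≤ Z₁ < σ^{|w|}K. The common prefix of K and σ^{|w|}K is shared by Z₁. Hence σ^{|w|}K > K is a counterexample with an earlier first difference, a contradiction.

(c) Put W = (vτ)^∞. If W were a concatenation of blocks, then σ^{|vτ|}W = W > K and (b) would force d to divide |vτ|, contrary to the hypothesis. So W is a finite concatenation of blocks followed by an infinite word Y that begins with neither block.

Since Y ≤ W, we have Y < K. The last v in the concatenation begins a shift vuʲY of W, and vuʲY > vK. Thus W > vK, which gives τW < K.

(d) Rotations of h(z) by multiples of d correspond to rotations of z. By (b), all other rotations are at most uᵉ ≤ h(z). So h(z) is maximal exactly when z is.

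Now let x be maximal with uᵉ ≤ x ≤ vuᵉ⁻¹. If x begins with u, then X = x^∞ satisfies σᵈX ≤ X. Hence X ≤ uX ≤ u²X ≤ ⋯, so X ≤ K and x = uᵉ. Otherwise x = vτ with τ ≥ uᵉ⁻¹, and (c) shows that x is a concatenation of blocks. ∎

Part (b) also shows that, for nonzero z, the word h(z) is primitive exactly when z is. In particular, v is primitive.

The next lemma uses Mykkeltveit's sum [10].

**Lemma 2.** Two periodic words of length n never differ in exactly one position. If n is odd, they never differ in exactly two. Any word has at most one position at which changing 0 to 1 makes it periodic.

*Proof.* Let ω = exp(2πi/n). The sum Σ x_jω^j vanishes on periodic words. Changing position j from 0 to 1 adds ω^j, which is nonzero and determines j. Finally, ω^j ± ω^l = 0 with j ≠ l requires n to be even. ∎

## 3. Consecutive maximal words

**Theorem 3.** Let x < y be consecutive in 𝓛_n, and let d be the first position at which they differ. Write x = us and y = vt with |u| = |v| = d. The step from x to y is of one of three kinds.

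1. *Last-bit step:* d = n, and x is even.
2. *Jump:* n = ed with e ≥ 2, x = uᵉ is even, and y = vᵉ.
3. *Inner step:* d ∤ n, x is odd, s = t, and s begins with 1.

*Proof.* The words u, v are twins. If d | n, then uᵉ and vᵉ are consecutive in 𝓛_n by Lemma 1(d), so they equal x and y.

Assume d ∤ n, so that 2 ≤ d < n. All d-factors of x are at most u. We will repeatedly use that a d-factor starting after position d does not cover position d.

**Step 1.** *If qu is a prefix of x^∞, where q is even and d ≤ |q| ≤ n, then q is a power of u.*

We use induction on |q|, the case |q| = d being clear. Let |q| > d and flip position |q| of x. The result exceeds x, so by (G) it has a d-factor that is at least v. This factor covers the flipped position. Hence there are a nonempty suffix g of q and a prefix f of p with

$$gf\le u<v\le \hat g f .$$

In particular g is even, and each block begins with g or ĝ. Suppose f is nonempty. Then both blocks begin with g or both begin with ĝ.

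- If u = gf′, then f ≤ f′. By Lemma 1(a), f′ = f is odd. This makes u odd, a contradiction.
- If v = ĝf′, then again f ≤ f′, so f′ = f is odd. This makes v even, a contradiction.

So f is empty and g = u. Write q = q₁u, with q₁ even and nonempty. If |q₁| < d, then u = q₁w, where w is an even prefix of p, contradicting Lemma 1(a). Otherwise induction applies to q₁. This proves Step 1.

Taking q = x shows that x is odd, since d ∤ n.

**Step 2.** *s ≤ t.*

Suppose s > t. Then x < vs < y, so vs has a nontrivial rotation R ≥ y. The d-factors of vs that start in s are d-factors of x. Therefore R starts inside v, say R = wsw₀ with v = w₀w. By Lemma 1(a), w is odd. Hence R < wtw₀ ≤ y, a contradiction.

**Step 3.** *If τ > s, then every d-factor of uτ starting inside u is at most u. The largest rotation of uτ is at least y and starts inside τ.*

Write u = w₀w, with w a nonempty proper suffix. Either w is smaller than the corresponding prefix of p, or w is odd and wτw₀ < wsw₀ ≤ x. This proves the first assertion. The second follows from (G), because uτ > x.

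It follows that s begins with 1. Otherwise we could take τ = 1ⁿ⁻ᵈ. Since d ≥ 2, the word u begins with 1, so every rotation starting inside τ begins with 11. But y is nonconstant and begins with 10, which exceeds 11.

**Step 4.** *s ≥ t.*

Suppose t > s. Among the maximal words vτ of length n with τ > s, choose one with the fewest cyclic occurrences of v. The d-factors starting inside τ are the same in uτ and vτ. By Step 3, uτ therefore has fewer occurrences of v, and its largest rotation R begins with v. Moreover R = qur, where τ = rq and q is nonempty.

By the choice of τ, the part of R after the initial v is at most s. Thus

$$qur=R\ \ge\ vs\ >\ v\tau\ \ge\ qvr. \tag{1}$$

Consequently q is odd, and vs begins with qp. If |q| < d, then v = qw with w an even prefix of p, contradicting Lemma 1(a). So q = vq₁ with q₁ even.

Now x begins with uq₁p. As x contains no v and |q| + d ≤ n, it begins with uq₁u. By Step 1, q₁ is a possibly empty power of u. Hence R = vuʲr for some j ≥ 1, and (1) gives

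$$u^jr<\tau. \tag{2}$$

The word uʲr is the prefix of uʲτ of length |τ|. If τ is a prefix of K, then uʲr = τ. Otherwise Lemma 1(c) says that τ is smaller than K at their first difference. The word uʲτ agrees with K through that position, so uʲr > τ. Both cases contradict (2). ∎

**Corollary 4.** A word y of 𝓛_n is the end of a jump if and only if it is a proper power of an odd word.

*Proof.* One direction is immediate. Conversely, let y = wᶠ with w odd and f ≥ 2. Suppose its predecessor x differs from y only at position d.

If d ≤ |w|, then x contains v at position |w| + 1, which is impossible. If d > |w|, then x begins with w and contains ww′ for some w′ ≠ w of length |w|. Maximality gives w′ < w, so ww′ > ww. Then a rotation of x exceeds y, which is also impossible. ∎

**Proof of Theorem B.** The least rotation of a nonzero word ends with 1, since 0z < z0 for nonzero z. Also, z1 < z′1 holds exactly when 1z > 1z′. So the map 1z ↦ z1 takes maximal words to least rotations, reverses their order and preserves Hamming distance.

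The list in Theorem B is therefore 0ⁿ followed by the images of the other words of 𝓛_n in reverse order. Its first step goes from 0ⁿ to 0ⁿ⁻¹1. Theorem 3, Corollary 4 and the primitivity of v describe all the other steps. ∎

## 4. Longest paths for two letters

The *spine* is the following path. Start at 1ⁿ and follow 𝓛_n. Whenever the next step would be a jump uᵉ → vᵉ, take the *shortcut* uᵉ → vuᵉ⁻¹ instead. The spine ends at 10ⁿ⁻¹, and each of its steps changes one bit.

For a jump with d ≥ 2, call h(𝓛_e) its *window*. A shortcut skips exactly those words h(z) of its window for which z has at least two 1s.

Both blocks of a window begin with 1. Define r ≥ 1 by requiring that v1 begin with 10ʳ1. Every word of the window other than uᵉ is maximal and begins with v1. This gives:

> **(R)** In every word of the window other than uᵉ, the longest run of zeros has length r, and each block v contains such a run.

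Call {A0, A1} a *rung* if each of the two words begins with 1 and has a unique longest run of zeros, starting at position 2. Both words are then maximal, and by (R) neither is skipped. So **every rung is an edge of the spine**, going from its even word to its odd word.

If A begins with 10ʳ1, let A↑ be the word obtained by changing that second 1 to 0. If neither A0 nor A1 has a run of more than r zeros, then {A↑0, A↑1} is a rung.

**Proposition 5.** G_2(n) has a path P_n from 1ⁿ to 10ⁿ⁻¹ and then to 0ⁿ that omits exactly the nonconstant necklaces wᶠ with w odd and f even.

*Proof.* Let x = h(z) be an odd word skipped by a shortcut. Then z has at least three 1s, so e ≥ 3. The successor y of x in 𝓛_n is even and lies in the same window. The last word of that window is odd, so y is also skipped. Call {x, y} a *skipped pair*. Distinct skipped pairs are disjoint.

Apply Theorem 3 at length e. The step out of z is an inner step, so it flips a bit that is followed by 1. Thus x and y differ at the end of a block that is followed by v.

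Rotate both words to put the differing bit last. They become A0 and A1, where A begins with v1. By (R), {A↑0, A↑1} is a rung. Replace this edge of the spine by the path

$$A^{\uparrow}0,\quad A0,\quad A1,\quad A^{\uparrow}1 .$$

Different skipped pairs use different rungs. Indeed, one of A0 and A1 ends with the block v. Since e ≥ 3, the runs in that block are unaffected by passing to A↑. So r is the greatest length of a run of zeros, other than the first run, in the two words of the rung. The rung therefore determines r, and hence A.

Make all these replacements and append 0ⁿ. The resulting path contains every odd necklace. An even word other than 0ⁿ and 1ⁿ lies on it exactly when the step into it in 𝓛_n is not a jump. Corollary 4 completes the proof. ∎

For odd n, P_n is a Hamilton path. For even n, it alternates in parity, has two even ends and contains every odd necklace. It therefore has B(n) vertices, and no path can have more because G_2(n) is bipartite by parity. This proves Theorem A for m = 2.

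## 5. Single-track Gray codes

In this section n is odd, so e ≥ 3 in every window.

**Lemma 6.** Consider a shortcut from uᵉ to z = vuᵉ⁻¹. Let x precede uᵉ and let y follow z in 𝓛_n. Then x = us and y = vs for some s. Moreover, x differs from uᵉ in one position j < n.

*Proof.* The even word uᵉ has odd length, so it is not a power of an odd word. The step into it is therefore an inner step, flipping some position j < n.

If j ≤ d, then x would contain, at position d + 1, the prefix of uᵉ of length j. This exceeds the prefix of x of that length, which is impossible. So j > d, and x consists of e − 1 copies of u and one word a < u. Maximality forces x = uᵉ⁻¹a. Put s = uᵉ⁻²a.

Since vs > z, some rotation of vs is at least y. Since j > 2d, every d-factor of vs misses position d or position j. It is thus a d-factor of x or of z, and is at most v. Hence y = vt for some t.

If s > t, then vs < y, and the argument of Step 2 gives a contradiction. So s ≤ t < uᵉ⁻¹, which means t = uᵉ⁻²b with a ≤ b < u.

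Suppose a < b. The word y is even, so ut is odd and is not a rotation of uᵉ. As ut > x, its largest rotation exceeds uᵉ. So ut has a d-factor that is at least v. This factor overlaps the final word b without coinciding with it.

If the factor starts with a proper suffix w of the preceding block u, then w is odd by Lemma 1(a). Then wb < wa, so the factor is at most the corresponding d-factor of x, a contradiction.

So the factor is ww₁, where w is a nonempty proper suffix of b and w₁ is a prefix of p. It is also a d-factor of y, so ww₁ = v. By Lemma 1(a), w₁ is odd, and hence w is even.

Now Y = y^∞ begins with w, and wY is a shift of Y. From wY ≤ Y we get Y ≤ σ^{|w|}Y ≤ Y. So Y has period |w| ≤ |p|. This is impossible, because Y begins with vu, in which two occurrences of p are followed by different letters. Hence a = b. ∎

**Proposition 7.** For odd n ≥ 3 there is a list of words from 10ⁿ⁻¹ to 10ⁿ⁻²1 that consists of one word from each primitive necklace and changes one bit per step.

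*Proof.* We use induction on n. First we find the periodic words on the spine. Let wᶠ be maximal and nonconstant, with f ≥ 2.

- If w is odd, then wᶠ ends a jump. By Lemma 2 it does not end a shortcut, so it is not on the spine.
- If w is even, then wᶠ⁻¹ŵ is not maximal, so wᶠ starts a jump.

Thus the periodic words on the spine are 1ⁿ and the starts of shortcuts.

Delete 1ⁿ and both ends of every shortcut from the spine. By Lemma 2, the words x and y of Lemma 6 are never deleted. By Lemma 6, what remains is a path. It starts at an even word, ends at 10ⁿ⁻¹, and leaves every even word by a last-bit step.

This path therefore consists of consecutive pairs {A_i0, A_i1}, for 1 ≤ i ≤ ℓ. Here A_i and A_{i+1} differ in one bit, and A_ℓ = 10ⁿ⁻². Rearrange its words as

$$A_\ell0,\ \dots,\ A_10,\ A_11,\ \dots,\ A_\ell1. \tag{3}$$

If there are no shortcuts, as when n is prime, we are done.

For each shortcut, the words x and y of Lemma 6 have the form A_ic and A_{i+1}c. So x̂ and ŷ are consecutive in (3). They are one bit away from uᵉ⁻¹v and vuᵉ⁻²v respectively.

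Take the list for length e, write each word backwards, and apply h. This gives a list from uᵉ⁻¹v to vuᵉ⁻²v through exactly the primitive necklaces of the window. Insert it between x̂ and ŷ. Different shortcuts use different edges of (3), so all these insertions can be made. ∎

**Proof of Theorem C.** We use the standard lifting of [4]. Let ρ be left rotation by one position. The last word of the list in Proposition 7 is one bit away from 0ⁿ⁻¹1, which is ρ of its first word.

Concatenate the images of the list under ρ⁰, …, ρⁿ⁻¹. This gives a cyclic Gray code (w_t) containing every primitive word once. If the list has M words, then w_{t+M} = ρ(w_t). Hence each column is a cyclic shift of the preceding one. ∎

## 6. Larger alphabets

Let m ≥ 3, and write the alphabet as Γ ∪ {⋆} with |Γ| = m − 1. The *pattern* of a word is the binary word with 1 exactly at the positions of ⋆.

Let F(π) be the set of necklaces whose pattern is the necklace π. If π is primitive, we fix a representative and identify F(π) with the Hamming graph Γʷ, where w is the number of zeros of π. If π and π′ are adjacent, every member of F(π) has a neighbour in F(π′).

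Write P_n backwards as π₀ = 0ⁿ, π₁ = 10ⁿ⁻¹, π₂, …, 1ⁿ. It contains every primitive pattern.

### 6.1. When G_{m−1}(n) has a Hamilton path

For each nonconstant periodic pattern π, fix a representative and change one of its 1s to 0. Call the result the *host* of π, and *mark* the changed coordinate. By Lemma 2, hosts are primitive, and different patterns have different hosts.

Start with a Hamilton path of F(π₀) = G_{m−1}(n). For i = 1, 2, …, step to a neighbour in F(π_i) and proceed as follows.

- If π_i is periodic, visit only that vertex.
- If π_i is primitive, traverse F(π_i) by a reflected Gray code starting at that vertex. Let the marked coordinate, if there is one, change fastest.

Such a code exists from any starting vertex, by relabelling the letters in each coordinate. It traverses each line in the marked direction consecutively.

Every unvisited necklace has a nonconstant periodic pattern. Align it with the chosen representative of that pattern, and replace its ⋆ at the marked coordinate by each letter of Γ. This gives a line in the host's Hamming graph, all of whose vertices are adjacent to the necklace.

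Insert the necklace between two consecutive vertices of that line. Different necklaces give different lines, so the result is a Hamilton path of G_m(n).

By Section 4 and induction on m, only the following case remains.

### 6.2. Three letters and even n ≥ 4

Take Γ = {0, 1}. We modify the construction in two places.

**A path through F(π₀) ∪ F(π₁).** Start with 0ⁿ, and then list the words z⋆, for z ∈ {0,1}ⁿ⁻¹, in increasing Gray order of z. This path contains all edges of the two forms

$$\text{(I)}\ \ \{C0\star,\ C1\star\},\qquad\text{(II)}\ \ \{C\,0\,10^r\star,\ C\,1\,10^r\star\}.$$

We insert the nonzero binary necklaces into these edges.

Split the spine into consecutive pairs, each an even word followed by an odd word. Every rung is one of these pairs. Together with the skipped pairs, they partition the nonzero vertices of P_n.

Let x = Ac, with c a bit, be a maximal word omitted by P_n. It is even and ends a jump, so x = vᵉ and x̂ = vᵉ⁻¹u. By (R), A = 10ʳ1C for some C, and {A↑0, A↑1} is a rung.

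This rung determines x by Lemma 2, because x is periodic and arises from the odd word of the rung by changing a 0 to 1. Put c̄ = 1 − c. After rotation, x and its rung form the path

$$C\,c\,10^r1,\quad C\,c\,10^r0,\quad C\,\bar c\,10^r0 .$$

Insert it between Cc10ʳ⋆ and Cc̄10ʳ⋆, which form an edge of type (II). This edge determines the rung, so no edge is used twice.

Each remaining pair can be rotated into the form {C0a, C1a}, with a a bit. Insert it between C0⋆ and C1⋆. If two pairs require the same edge, they have a = 0 and a = 1, and we insert C00, C01, C11, C10.

We now have a path through F(π₀) ∪ F(π₁) ending in F(π₁). Continue with π₂, π₃, … as in Section 6.1.

**The pattern that would need π₁ as its host.** Put ℓ = n/2. The only such pattern is α = (10^{ℓ−1})². By Proposition 5, it is not on P_n. We give α no host. Instead, we mark coordinate ℓ of the pattern

$$\beta=10^{\ell-1}\,10^{\ell-2}1,$$

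which is primitive by Lemma 2.

We can arrange that β is not a host. By Lemma 2 it could only host γ = (10^{ℓ−2}1)². If ℓ = 2, then γ is constant and needs no host. If ℓ ≥ 3, give γ the host 0^{ℓ−1}110^{ℓ−2}1. This is not a rotation of β: its unique cyclic factor 11 is followed by ℓ − 2 zeros, whereas that of β is followed by ℓ − 1.

For each unordered pair {C, D} of binary words of length ℓ − 2, allowing C = D, fix an order. The words ⋆C0⋆D⋆ and ⋆C1⋆D⋆ are consecutive in the traversal of F(β). Between them insert

$$\star Ca\star Db\qquad\text{for } ab=00,\ 01,\ 11,\ 10,$$

omitting the last word when C = D. These insertions contain each necklace of F(α) exactly once.

All other unvisited necklaces are inserted through their hosts as before. This completes the proof of Theorem A. ∎

## 7. Singletons

**Proof of Theorem D.** The upper bound S_{m,k}(L) = O(L^{N_m(k−1)−1}) is proved in [6]. By Theorem A, it suffices to show that a path with ℓ vertices in G_m(k−1) gives S_{m,k}(L) = Ω(L^{ℓ−1}). This reduction is also from [6], and we recall it for completeness.

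A word of length L ≥ k − 1 is a walk in the de Bruijn graph whose vertices are the words of length k − 1. Words that are k-abelian equivalent give walks with the same initial vertex and the same edge multiplicities [6, Section 2].

The rotations of a necklace form a directed cycle in this graph. Our path gives vertex-disjoint cycles C₁, …, C_ℓ. Adjacent necklaces have representatives az and bz, so we can fix an edge az → zb from each C_i to C_{i+1}.

Consider a walk that starts at a fixed vertex of C₁, uses only the cycles and the fixed edges, and ends in C_ℓ. Any walk with the same start and edge multiplicities must exhaust the edges of each cycle before leaving it, because it cannot return. The two walks therefore coincide, and the corresponding word is a singleton.

For a small constant c > 0, we may choose the number of extra turns around each of C₁, …, C_{ℓ−1} freely between 0 and cL. We spend the remaining length in C_ℓ. This gives Ω(L^{ℓ−1}) singletons of length L. ∎
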